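\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Hn}{\mathbb H^n}

\begin{document}

\title[Adams inequality with exact growth]
{A short proof of the sharp Adams inequality with exact growth in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ng\^o and Nguyen on the sharp second order Adams inequality with exact growth in $\Hn$, $n\geqslant 3$. First, the isoperimetric inequality and Hardy's inequality turn the bound on the Laplacian into an integral condition on the distribution function. Then the theorem follows from this condition by three applications of Young's inequality. The argument uses no discretization, and it needs neither Adams' lemma nor any other known exponential inequality.
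\end{abstract}


\maketitle

\section{Introduction}

Functions in the critical Sobolev space $W^{m,n/m}$ need not be bounded, but they are exponentially integrable. On bounded domains of $\R^n$, the best exponent was found by Moser \cite{Moser} for $m=1$ and by Adams \cite{Adams} for $m<n$. For $m=2$ and $n\geqslant 3$ it equals
\[
\beta(n,2)=\big(n(n-2)\Omega_n^{2/n}\big)^{n/(n-2)},
\]
where $\Omega_n$ is the volume of the Euclidean unit ball. On spaces of infinite volume, the exponential is replaced by
\[
\Phi_{n,2}(s)=\sum_{j\geqslant\lceil n/2\rceil-1}\frac{s^j}{j!}.
\]

\subsection{Inequalities with exact growth on $\R^n$}

If only the highest order derivative is constrained, then the exponential integral with the best exponent is not controlled by the Lebesgue norm of the function; see \cite{AT}. Ibrahim, Masmoudi and Nakanishi \cite{IMN} discovered, for $W^{1,2}(\R^2)$, that control is restored upon dividing the exponential by a precise power. This is called the exact growth condition. Their result was extended to $W^{1,n}(\R^n)$ in \cite{MS15}. The second order inequality is due to Masmoudi and Sani \cite{MS14} for $n=4$, and to Lu, Tang and Zhu \cite{LTZ} for all $n\geqslant3$. Higher orders and Riesz-like potentials are treated in \cite{MS18,Qin}.

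\subsection{Inequalities with exact growth on $\Hn$}

In the hyperbolic space $(\Hn,g)$, the first order inequality was proved by Lu and Tang \cite{LT}, and a second order inequality for the Paneitz operator on $\mathbb H^4$ by Karmakar \cite{Kar}. Ng\^o and Nguyen \cite{NN} settled the case of the Laplace--Beltrami operator $\Delta_g$ in all dimensions. Their proof follows \cite{MS14,LTZ} and has two substantial inputs: an extremal problem for sequences \cite[Lemma 4.2]{LTZ}, and the one-dimensional lemma of Adams \cite{Adams}. Later, Morpurgo and Qin \cite{MQ} obtained a far more general theorem on metric measure spaces, which covers Hadamard manifolds of pinched negative curvature. Their proof combines an improved O'Neil lemma, a discretization, and an Adams inequality on measure spaces.

\subsection{Main result}

Let $\|\cdot\|_p$ be the norm of $L^p(\Hn,dV_g)$, and let $W^{2,n/2}(\Hn)$ be the completion of $C_0^\infty(\Hn)$ with respect to $\|u\|_{n/2}+\|\Delta_gu\|_{n/2}$. We reprove \cite[Theorem 1.1]{NN}, which reads as follows.

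\begin{theorem}\label{main}
Let $n\geqslant3$. There is a constant $C(n)$ such that every $u\in W^{2,n/2}(\Hn)$ with $\|\Delta_gu\|_{n/2}\leqslant1$ satisfies
\begin{equation}\label{eq:main}
\int_{\Hn}\frac{\Phi_{n,2}\big(\beta(n,2)|u|^{n/(n-2)}\big)}{(1+|u|)^{n/(n-2)}}\,dV_g\leqslant C(n)\|u\|_{n/2}^{n/2}.
\tag{A$^{\mathbb H}_{e}$}
\end{equation}
Moreover,
\begin{equation}\label{eq:sharp}
\sup_{\substack{u\in W^{2,n/2}(\Hn)\setminus\{0\}\\ \|\Delta_gu\|_{n/2}\leqslant1}}
\frac1{\|u\|_{n/2}^{n/2}}\int_{\Hn}\frac{\Phi_{n,2}\big(\gamma|u|^{n/(n-2)}\big)}{(1+|u|)^\sigma}\,dV_g=+\infty
\end{equation}
if $\gamma>\beta(n,2)$ and $\sigma\in\R$, or if $\gamma=\beta(n,2)$ and $\sigma<n/(n-2)$.
\end{theorem}

Apart from the coarea formula and basic real analysis, the proof quotes only the isoperimetric inequality and Hardy's inequality.

Several ingredients come from earlier work. Lemma \ref{energy} is Talenti's level set computation \cite{Tal} followed by Hardy's inequality, as in \cite{MS14,NN}; we simply stop before passing to the rearrangement of $u$. The closest antecedent of Lemma \ref{crucial} is the argument of \cite[Section 4]{IMN}. The monotone function in Step 1 of our proof is a continuous version, for general $p$, of the decreasing sequence $\eta_j$ used there for $p=2$. The idea of cutting at a fixed fraction of the energy also appears there. The bound in Step 2 is a form of the optimal descending growth estimate of \cite{IMN,MS14,LTZ}, which we obtain here by one integration instead of a discrete extremal problem.

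The main simplification, which we have not found in the literature, is in Steps 3 and 4. An absorption argument reduces the problem to an integral with respect to the energy accumulated below a level. In that variable, the critical part of the integral is bounded by $\int_0^\infty ke^{-k\xi}\,d\xi=1$. This replaces both Adams' lemma and the summation over scales in \cite{IMN}.

Section \ref{sec:prelim} contains the geometric step. In Section \ref{sec:proof} we prove Lemma \ref{crucial}, then \eqref{eq:main}, and finally its sharpness.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ and $q$ are conjugate exponents, so that $p/q=p-1$ and $q/p=q-1$. Except in Lemma \ref{crucial} and Remark \ref{first}, where $p$ is different, we take
\[
p=\frac n2,\qquad q=\frac n{n-2},\qquad
\beta=\beta(n,2)=\Big(\frac{n^2\Omega_n^{2/n}}{q}\Big)^q.
\]
We write $|\cdot|$ for both volume and area in $\Hn$.

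\subsection{Classical facts}

Among bounded smooth open sets $A\subset\Hn$ of given volume, geodesic balls have the least boundary area \cite[\S10]{BZ}. The ball $B(0,r)$ has boundary area $n\Omega_n\sinh^{n-1}r$ and volume $n\Omega_n\int_0^r\sinh^{n-1}s\,ds\leqslant\Omega_n\sinh^nr$. Hence
\begin{equation}\label{eq:iso}
|\partial A|\geqslant n\Omega_n^{1/n}|A|^{1-1/n}.
\end{equation}

For $f\in L^p(\Hn)$, let $f^*$ be the decreasing rearrangement of $|f|$, and let $f^{**}(s)=s^{-1}\int_0^sf^*$. Then
\begin{equation}\label{eq:hardy}
\int_A|f|\,dV_g\leqslant|A|\,f^{**}(|A|),\qquad
\int_0^\infty f^{**}(s)^p\,ds\leqslant q^p\|f\|_p^p.
\end{equation}
The second estimate is Hardy's inequality \cite[Theorem 327]{HLP}.

Let $v\geqslant0$ be a bounded $L^p$ function on a measure space. Put $m=\operatorname{ess\,sup}v$, and let $\mu(t)$ be the measure of $\{v>t\}$. Then $0<\mu<\infty$ on $(0,m)$. For $0<a\leqslant b<m$, and for continuous nonnegative functions $G\in L^1(0,\infty)$ and $F$ on $[1,m]$, we have
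\begin{equation}\label{eq:lebesgue}
\begin{gathered}
\int_a^b\frac{-\mu'}{\mu}\,dt\leqslant\log\frac{\mu(a)}{\mu(b)},\qquad
\int_0^mG(\mu)(-\mu')\,dt\leqslant\int_0^\infty G\,ds,\\
\int_1^mF(t)(-\mu')\,dt\leqslant\int_{\{v>1\}}F(v)\qquad(\text{if }m>1).
\end{gathered}
\end{equation}
Indeed, any nonincreasing function $\phi$ satisfies $\int_a^b(-\phi')\leqslant\phi(a)-\phi(b)$. Apply this to $\log\mu(t)$, to $\int_0^{\mu(t)}G$, and to $\int_{\{v>t\}}F(v)$. In particular, we never need $\mu$ to be continuous.

\subsection{An estimate for the distribution function}

\begin{lemma}\label{energy}
Let $u\in C_0^\infty(\Hn)\setminus\{0\}$ and $v=\beta^{1/q}|u|$. Then $\mu'<0$ almost everywhere in $(0,m)$, and
\[
\int_0^m\Big(\frac{\mu}{-\mu'}\Big)^{p-1}dt\leqslant\|\Delta_gu\|_p^p.
\]
\end{lemma}

\begin{proof}
Put $f=\Delta_gu$. The function $v$ is smooth on $\{v>0\}$, so almost every $t\in(0,m)$ is a regular value by Sard's theorem. For such $t$, the set $\{v>t\}$ is bounded and has the nonempty smooth boundary $\Sigma=\{v=t\}$. The coarea formula, the divergence theorem, and \eqref{eq:hardy} give
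\[
-\mu'=\int_\Sigma\frac{dS}{|\nabla_gv|}>0,\qquad
\int_\Sigma|\nabla_gv|\,dS=-\int_{\{v>t\}}\Delta_gv\,dV_g\leqslant\beta^{1/q}\mu f^{**}(\mu).
\]
By \eqref{eq:iso} and the Cauchy--Schwarz inequality,
\[
n^2\Omega_n^{2/n}\mu^{2-1/p}\leqslant|\Sigma|^2\leqslant(-\mu')\,\beta^{1/q}\mu f^{**}(\mu).
\]
Thus $\mu/(-\mu')\leqslant q^{-1}\mu^{1/p}f^{**}(\mu)$. Raising this to the power $p$ and multiplying by $-\mu'/\mu$, we get
\[
\Big(\frac\mu{-\mu'}\Big)^{p-1}\leqslant q^{-p}f^{**}(\mu)^p(-\mu').
\]
Now integrate, using \eqref{eq:lebesgue} and \eqref{eq:hardy}.
\end{proof}

\section{The exact growth inequality: Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The main lemma}

\begin{lemma}\label{crucial}
Let $1<p<\infty$, let $v\geqslant0$ be a bounded function on a measure space, and let $M=\int v^p<\infty$. Suppose that $\mu'<0$ almost everywhere in $(0,m)$ and that $\int_0^m(\mu/(-\mu'))^{p-1}dt\leqslant1$. Then
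\[
\int_{\{v>1\}}\frac{e^{v^q}}{v^q}\leqslant C_pM,\qquad C_p=2e+2^p(1+2^p)e^q.
\]
\end{lemma}

\begin{proof}
We may assume that $m>1$. The \emph{energy below the level} $t$,
\[
E(t)=\int_0^t\Big(\frac{\mu}{-\mu'}\Big)^{p-1}ds,
\]
is absolutely continuous and increasing, and $0<E\leqslant1$ on $(0,m]$. Young's inequality $qxy\leqslant x^q+(q-1)y^p$, with $x=(-\mu'/\mu)^{1/q}$ and $y=\lambda/x$, shows that for almost every $t\in(0,m)$,
\begin{equation}\label{eq:young}
q\lambda\leqslant\frac{-\mu'(t)}{\mu(t)}+(q-1)\lambda^pE'(t)\qquad\text{for all }\lambda\geqslant0.
\end{equation}
We shall make three choices of $\lambda$.

\smallskip\noindent\textbf{Step 1: A monotone function.} Set
\[
\Lambda(t)=\Big(\frac t{E(t)}\Big)^{q-1},\qquad
\theta(t)=\frac{t^q}{E(t)^{q-1}}=t\Lambda(t)=\Lambda(t)^pE(t).
\]
By \eqref{eq:young} with $\lambda=\Lambda(t)$, we have $\theta'=q\Lambda-(q-1)\Lambda^pE'\leqslant-\mu'/\mu$. Since $\theta$ is locally absolutely continuous, \eqref{eq:lebesgue} implies that
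\[
K=\mu e^\theta\quad\text{is nonincreasing on }(0,m).
\]

\smallskip\noindent\textbf{Step 2: A pointwise bound.} Fix $t\in[1,m)$. Take $\lambda=\Lambda(t)\geqslant1$ and $a=1/\lambda\leqslant t$. Integrating \eqref{eq:young} over $(a,t)$ with this constant $\lambda$ gives
\[
q\theta(t)-q=q\lambda(t-a)\leqslant\log\frac{\mu(a)}{\mu(t)}+(q-1)\theta(t).
\]
That is, $K(t)\leqslant e^q\mu(a)$. By Chebyshev's inequality $\mu(a)\leqslant M\lambda^p$, and so
\begin{equation}\label{eq:point}
K(t)\leqslant e^qM\,t^qE(t)^{-q}\qquad(1\leqslant t<m).
\end{equation}

\smallskip\noindent\textbf{Step 3: Integration with respect to the energy.} We claim that
\begin{equation}\label{eq:key}
(q-1)\int_1^m\mu e^{t^q}E'\,dt\leqslant(1+2^p)e^qM.
\end{equation}
Let $\xi=E^{1-q}-1\geqslant0$. This function is decreasing and absolutely continuous on $[1,m]$, and
\[
\mu e^{t^q}=Ke^{-t^q\xi},\qquad-\xi'=(q-1)E^{-q}E'\geqslant(q-1)E'.
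\]
Let $h$ be the first point of $[1,m]$ at which $\xi\leqslant1$, or $h=m$ if there is none.

For $1<t<h$ we have $\xi>1$, and hence $t^qe^{-t^q\xi}\leqslant e^{-\xi}$. Therefore, by \eqref{eq:point},
\[
(q-1)\int_1^h\mu e^{t^q}E'\,dt\leqslant e^qM\int_1^he^{-\xi}(-\xi')\,dt\leqslant e^qM.
\]
If $h<m$, then $\xi(h)\leqslant1$, which means that $E(h)^{-q}\leqslant2^p$. For $h<t<m$, Step 1 and \eqref{eq:point} then give $K(t)\leqslant K(h)\leqslant2^pe^qMh^q$. Therefore
\[
(q-1)\int_h^m\mu e^{t^q}E'\,dt\leqslant2^pe^qM\int_h^mh^qe^{-h^q\xi}(-\xi')\,dt\leqslant2^pe^qM.
\]
Adding the two estimates proves \eqref{eq:key}.

\smallskip\noindent\textbf{Step 4: Absorption.} Let $F(t)=t^{-q}e^{t^q}$ and $J=\int_{\{v>1\}}F(v)$. Then $J<\infty$, because $v$ is bounded and $\mu(1)\leqslant M$. Take $\lambda=2t^{q-1}$ in \eqref{eq:young} and multiply by $F\mu$. Since $F'\leqslant qt^{q-1}F$ and $\lambda^p=2^pt^q$, we obtain
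\[
2F'\mu\leqslant F\cdot(-\mu')+2^p(q-1)\mu e^{t^q}E'.
\]
Hence, by Fubini's theorem, \eqref{eq:lebesgue}, and \eqref{eq:key},
\[
2J=2e\mu(1)+2\int_1^mF'\mu\,dt\leqslant2eM+J+2^p(1+2^p)e^qM.
\]
Subtracting $J$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Proof of \eqref{eq:main}}

First let $u\in C_0^\infty(\Hn)\setminus\{0\}$ with $\|\Delta_gu\|_p\leqslant1$, and put $v=\beta^{1/q}|u|$. By Lemma \ref{energy}, we may apply Lemma \ref{crucial} to $v$.

On $\{v>1\}$, the integrand in \eqref{eq:main} is at most $e^{v^q}|u|^{-q}=\beta e^{v^q}v^{-q}$. On $\{v\leqslant1\}$ it is at most $ev^p$, because every index $j$ in the series for $\Phi_{n,2}$ satisfies $qj\geqslant q(p-1)=p$. Thus \eqref{eq:main} holds with
\[
C(n)=(e+\beta C_p)\beta^{p-1}.
\]

For general $u$, choose $u_k\in C_0^\infty(\Hn)$ converging to $u$ in $W^{2,n/2}(\Hn)$ and almost everywhere. Apply the inequality to $u_k/\max\{1,\|\Delta_gu_k\|_p\}$ and use Fatou's lemma. \qed

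\subsubsection{The sharpness of \eqref{eq:main}}

As in \cite{Moser,Adams}, we test with a regularized logarithm. Let $r$ be the geodesic distance to the origin. Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For small $\varepsilon>0$, put $\ell=\log(1/\varepsilon)$ and
\[
U=-\tfrac12\chi(r)\log(r^2+\varepsilon^2)\in C_0^\infty(\Hn).
\]
All constants below are independent of $\varepsilon$. Clearly $\|U\|_p\leqslant C$, and $U=\ell+O(1)$ on $B(0,\varepsilon)$.

On radial functions $\Delta_g=\partial_r^2+(n-1)\coth r\,\partial_r$. So for $r\leqslant1$,
\[
-\Delta_gU=\frac{(n-1)r\coth r-1}{r^2+\varepsilon^2}+\frac{2\varepsilon^2}{(r^2+\varepsilon^2)^2}.
\]
The regions $r\leqslant\varepsilon$ and $r\geqslant1$ contribute $O(1)$ to $\|\Delta_gU\|_p^p$, since there $\Delta_gU$ is $O(\varepsilon^{-2})$ and $O(1)$, respectively. For $\varepsilon\leqslant r\leqslant1$, the expansions $r\coth r=1+O(r^2)$ and $\sinh r=r(1+O(r^2))$ give
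\[
|\Delta_gU|^p\sinh^{n-1}r\leqslant\frac{(n-2)^p}r\Big(1+Cr^2+C\frac{\varepsilon^2}{r^2}\Big).
\]
Consequently, for some $C_0>0$,
\[
\|\Delta_gU\|_p^p\leqslant(n-2)^pn\Omega_n(\ell+C_0)=:N^p.
\]

The function $u=U/N$ satisfies $\|\Delta_gu\|_p\leqslant1$ and $\|u\|_p^p\leqslant C/\ell$. Since $\beta N^{-q}=n(\ell+C_0)^{1-q}$, we also have
\[
\beta u^q=n\ell+O(1)\qquad\text{on }B(0,\varepsilon).
\]
Finally, $|B(0,\varepsilon)|\geqslant\Omega_ne^{-n\ell}$, and $\Phi_{n,2}(s)\geqslant e^s/2$ for large $s$. Integrating over $B(0,\varepsilon)$ alone, we find that the quotient in \eqref{eq:sharp} is at least
\[
c\,\ell^{\,1-\sigma/q}\,e^{(\gamma/\beta-1)n\ell},\qquad c=c(n,\gamma,\sigma)>0.
\]
This tends to infinity as $\varepsilon\to0$ if $\gamma>\beta$, or if $\gamma=\beta$ and $\sigma<q$. \qed

\subsection{Two remarks}

\begin{remark}
The geometry of $\Hn$ entered the proof of \eqref{eq:main} only through \eqref{eq:iso}. So \eqref{eq:main} holds, with the same constant, for compactly supported smooth functions on any connected noncompact $n$-manifold that satisfies \eqref{eq:iso}. For $\R^n$ this recovers the inequality of \cite{MS14,LTZ}. The recent preprints \cite{OAI,ADNR}, on which nothing above depends, establish \eqref{eq:iso} for all Cartan--Hadamard manifolds.
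\end{remark}

\begin{remark}\label{first}
Lemma \ref{crucial} with $p=n\geqslant2$ also gives the first order inequalities of \cite{IMN,MS15,LT}. Take $v=n\Omega_n^{1/n}|u|$. At a regular value, \eqref{eq:iso} and H\"older's inequality yield
\[
n^n\Omega_n\mu^{n-1}\leqslant|\Sigma|^n\leqslant(-\mu')^{n-1}\int_\Sigma|\nabla_gv|^{n-1}\,dS.
\]
By the coarea formula, $\int_0^m(\mu/(-\mu'))^{n-1}dt\leqslant\|\nabla_gu\|_n^n$. This takes the place of Lemma \ref{energy}.
\end{remark}

\end{document}
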